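\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\GG}{\mathbb G}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathcal N}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[Hardy space kernels on homogeneous groups]{Rough singular integrals on homogeneous groups with kernels in Hardy spaces and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\HH$ be a homogeneous group with dilation exponents $1=a_1\le\dots\le a_n$ and homogeneous dimension $\Q$. Let $T^\#_{\Omega,\alpha}$ be the maximal singular integral with kernel $\Omega(x)\rho(x)^{-\Q-\alpha}$, $0\le\alpha<\Q$. Under the usual cancellation condition we prove
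\[
\|T^\#_{\Omega,\alpha}f\|_{p}\lesssim\|\Omega\|_{H^q(\Sigma)}\|f\|_{L^p_\alpha},\qquad 1<p<\infty,\quad q=\frac{n-1}{n-1+\alpha/a_n},
\]
and we show that $q$ is optimal on every stratified group. This answers a question of Chen, Fan and Li. For $\alpha=0$ it extends the $H^1$ theorem of Connett and Ricci--Weiss to all homogeneous groups, and improves the $L^p$ theorems of Tao and Sato for $L\log L$ kernels. The estimate holds in fact for the $r$-variation, and for $\Omega$ in the strictly larger space $F^{-\alpha/a_n}_{1,\infty}(\Sigma)$. The latter condition appears to be new even on $\R^n$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\HH=\R^n$, $n\ge2$, be a homogeneous group in exponential coordinates. Its dilations are
\[
t\circ x=(t^{a_1}x_1,\dots,t^{a_n}x_n),\qquad 1=a_1\le\dots\le a_n,
\]
and $\Q=\sum a_j$. Let $\Sigma$ be the Euclidean unit sphere, and let $\rho$ be the homogeneous norm with $\Sigma=\{\rho=1\}$. In polar coordinates $dx=t^{\Q-1}dt\,d\sigma(\theta)$, where $\sigma$ has a smooth positive density. Functions on $\Sigma$ are regarded as distributions by means of $\sigma$.

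For a distribution $\Omega$ on $\Sigma$, a number $0\le\alpha<\Q$ and a smooth function $f$, put
\[
T^{\varepsilon,\varepsilon'}_{\Omega,\alpha}f(x)=\int_\varepsilon^{\varepsilon'}\big\langle\Omega,\ \theta\mapsto f(x(t\circ\theta)^{-1})\big\rangle\frac{dt}{t^{1+\alpha}}.
\]
If $\Omega\in L^1(\Sigma)$ is extended homogeneously of degree zero, this is the convolution of $f$ with $\Omega\rho^{-\Q-\alpha}\chi_{\varepsilon<\rho<\varepsilon'}$. We write $T_{\Omega,\alpha}$ for the limit as $\varepsilon\to0$, $\varepsilon'\to\infty$, and
\[
T^\#_{\Omega,\alpha}f=\sup_{\varepsilon<\varepsilon'}|T^{\varepsilon,\varepsilon'}_{\Omega,\alpha}f|,\qquad
V^r_{\Omega,\alpha}f=\sup_{\varepsilon_0<\varepsilon_1<\cdots}\Big(\sum_i|T^{\varepsilon_i,\varepsilon_{i+1}}_{\Omega,\alpha}f|^r\Big)^{1/r}.
\]
Thus $T^\#_{\Omega,\alpha}f\le V^r_{\Omega,\alpha}f$. The $r$-variation of any other family of doubly truncated operators is defined in the same way. We say that $\Omega$ has \emph{cancellation of order $\alpha$} if it annihilates every monomial $x^\beta$ with $\sum a_j\beta_j\le\alpha$.

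For $0<\alpha<\Q$ fix a function $R^\alpha$, smooth away from the origin and homogeneous of degree $\alpha-\Q$. Let $R^0=\delta_0$. We consider functions $f=g*R^\alpha$ with $g\in C^\infty\cap L^1\cap L^p$, and let $\|f\|_{L^p_\alpha}$ be the infimum of $\|g\|_p$ over such representations. When $\HH$ is stratified, we take for $R^\alpha$ the kernel of $(-\Delta_\HH)^{-\alpha/2}$, where $\Delta_\HH$ is the sub-Laplacian. Then every $f\in C_c^\infty$ has the above form with $g=(-\Delta_\HH)^{\alpha/2}f$, and we obtain the usual homogeneous Sobolev norm \cite{Fo}.

On isotropic $\R^n$, Calder\'on and Zygmund \cite{CZ} proved that $T_{\Omega,0}$ is bounded on $L^p$ for $\Omega\in L\log L$. Integrability of $\Omega$ is not enough \cite{WZ}. Connett \cite{Co} and Ricci and Weiss \cite{RW} reached the Hardy space $H^1(\Sigma)$. Fan and Pan \cite{FP} and Grafakos and Stefanov \cite{GS} treated the maximal operator under the same condition. For $\alpha>0$ the corresponding space is $H^{(n-1)/(n-1+\alpha)}(\Sigma)$, by \cite{CFY,ChZ}.

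On general homogeneous groups, Tao \cite{Tao} and Sato \cite{Sato} proved the $L^p$ bounds for $\alpha=0$ and $\Omega\in L\log L$. Chen, Fan and Li \cite{CFL} proved them for $\alpha>0$ and $\Omega\in L^1$. They asked whether these size conditions can be replaced by a Hardy space condition, and noted that this was unknown even for $\alpha=0$. Our first theorem answers the question and identifies the exponent.

\begin{theorem}\label{main1}
Let $0\le\alpha<\Q$ and
\[
q_\alpha=\frac{n-1}{n-1+\alpha/a_n}.
\]
If $\Omega\in H^{q_\alpha}(\Sigma)$ has cancellation of order $\alpha$, then
\[
\|T^\#_{\Omega,\alpha}f\|_p\le C\|\Omega\|_{H^{q_\alpha}(\Sigma)}\|f\|_{L^p_\alpha},\qquad1<p<\infty.
\]
If $\HH$ is stratified or $\alpha=0$, then $q_\alpha$ cannot be replaced by a smaller exponent.
\end{theorem}

On a stratified group $a_n$ is the step. If the group is not abelian, then $q_\alpha$ is larger than both of the natural guesses $\frac{n-1}{n-1+\alpha}$ and $\frac{\Q-1}{\Q-1+\alpha}$ for $\alpha>0$. So both guesses are false.

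The Hardy space is not the limit of the method. Let $F^s_{q,v}(\Sigma)$ be the Triebel--Lizorkin spaces of the smooth manifold $\Sigma$, so that $H^q(\Sigma)=F^0_{q,2}(\Sigma)$. Theorem \ref{main1} is a special case of the following classification.

\begin{theorem}\label{main2}
Let $0\le\alpha<\Q$.

{\rm(i)} If $\Omega\in F^{-\alpha/a_n}_{1,\infty}(\Sigma)$ has cancellation of order $\alpha$, then
\[
\|V^r_{\Omega,\alpha}f\|_p\le C\|\Omega\|_{F^{-\alpha/a_n}_{1,\infty}(\Sigma)}\|f\|_{L^p_\alpha},\qquad 1<p<\infty,\quad r>2 .
\]
Consequently, the same estimate holds with $F^s_{q,v}(\Sigma)$ whenever $0<q\le1$, $0<v\le\infty$ and
\begin{equation}\label{cond}
s\ge(n-1)\Big(\frac1q-1\Big)-\frac{\alpha}{a_n}.
\end{equation}

{\rm(ii)} Suppose that $\HH$ is stratified or $\alpha=0$. Let $0<q\le1$ and $0<v\le\infty$, and suppose that \eqref{cond} fails. Then for each $p$ sufficiently close to $1$ there is $\Omega\in F^s_{q,v}(\Sigma)$, with cancellation of order $\alpha$, such that $T_{\Omega,\alpha}$ is not bounded from $L^p_\alpha$ to $L^p$.
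\end{theorem}

The second sentence of (i) follows from the first by the Sobolev embedding \cite[2.3.2, 2.7.1]{Tr1}.

For $\alpha=0$ the hypothesis has a simple meaning. If $\Omega_j$ are the Littlewood--Paley pieces of $\Omega$, it says that
\[
\sup_j|\Omega_j|\in L^1(\Sigma),
\]
whereas $\Omega\in H^1$ requires $(\sum_j|\Omega_j|^2)^{1/2}\in L^1$. The supremum cannot be moved outside the integral, because $\sup_j\|\Omega_j\|_1<\infty$ for every $\Omega\in L^1$.

The proof gives bounds that are uniform over nilpotent groups.

\begin{theorem}\label{main3}
Let $G$ be a simply connected nilpotent Lie group of step at most $m$. Suppose that $G$ acts measurably on the right of a $\sigma$-finite measure space $X$, preserving the measure. Let $\mathcal P:\R^n\to G$ be a polynomial of degree at most $D$ in exponential coordinates, with $\mathcal P(0)=e$. If $\Omega\in H^1(\Sigma)$ has mean zero, then for $1<p<\infty$ and $r>2$ the $r$-variation of
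\[
\int_{\varepsilon<\rho(y)<\varepsilon'}f(x\cdot\mathcal P(y))\frac{\Omega(y)}{\rho(y)^{\Q}}\,dy
\]
has $L^p(X)$ norm at most $C\|\Omega\|_{H^1}\|f\|_p$. The constant depends only on $a_1,\dots,a_n,m,D,p,r$.
\end{theorem}

In Section \ref{s:zero} we deduce bounds for oscillatory integrals with arbitrary polynomial phases. We also treat kernels in the Folland--Stein Hardy space of $\HH$.

\subsection{Comparisons with previous results}
Table 1 lists sufficient conditions on $\Omega$ for the boundedness of $T^\#_{\Omega,\alpha}$ for all $1<p<\infty$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline
 & Isotropic $\R^n$ & $\HH$, earlier work & $\HH$, Theorem \ref{main2}\\
\hline
$\alpha=0$ & $H^1$ \cite{FP,GS} & $L\log L$ \cite{Sato} & $F^0_{1,\infty}\supsetneq H^1\supsetneq L\log L$\\
\hline
$\alpha>0$ & $H^{\frac{n-1}{n-1+\alpha}}$ \cite{CFY,ChZ} & $L^1$ \cite{CFL} & $F^{-\alpha/a_n}_{1,\infty}\supsetneq H^{q_\alpha}\supsetneq L^1$\\
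\hline
\end{tabular}
\medskip
\caption{Conditions on the kernel}
\end{table}

For abelian groups with anisotropic dilations, the $H^1$ theorem for $T_{\Omega,0}$ is due to Chen, Ding and Fan \cite{CDF}. The norm estimate in Theorem \ref{main3} was proved by Fan and Pan \cite{FP} for translations of Euclidean space. For smooth kernels on nilpotent groups it goes back to Ricci and Stein \cite{RS1,RS2}. Euclidean variational estimates for rough kernels can be found in \cite{JSW,DHL}. We have not found the condition $F^0_{1,\infty}$ in the literature, even for $\R^n$.

The logarithmic conditions studied in \cite{GS,Ho} form a different scale. The recent endpoint and sparse estimates in \cite{Lai,Wu} concern Euclidean kernels in $L\log L$ or smaller spaces. We prove nothing at $p=1$. Also, Theorem \ref{main2} classifies spaces of kernels; it does not characterize the individual kernels that give bounded operators.

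\subsection{Difficulties and strategy of the proof}
An $H^1$ atom on a cap of radius $\delta$ has $L\log L$ norm as large as $\log(1/\delta)$. The task is to remove this logarithm. On $\R^n$ one stretches the cap to unit size by a linear map. A non-abelian group usually has too few automorphisms for this. We proceed as follows.

(1) We parametrize the cap by a unit cube. The orbits through the cap then have the form
\[
\exp\Big(\frac1{\kappa(u)}\sum_{a,\beta} t^au^\beta Z_{a,\beta}\Big),
\]
where $\kappa$ is a polynomial comparable to $1$. All the degeneracy of the small cap is in the coefficients $Z_{a,\beta}$.

(2) We replace these coefficients by the generators of a free nilpotent group. The lifted atom has unit size, and its orbits generate the free group. A bound on that group transfers back with a constant independent of the cap.

(3) On the free group we prove a bound that gains a power of a negative Sobolev norm of the atom. This gain lets us sum over all frequencies inside an atom, which leads from $H^1$ to $F^0_{1,\infty}$.

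(4) For $\alpha>0$ we decompose $R^\alpha$ into bumps and treat the variable of the bump as another parameter. The fractional operator becomes an integral of operators of order zero, to which (3) applies.

Lifting, transference and iterated $TT^*$ arguments on nilpotent groups come from \cite{Ch1,RS2,CNSW}. Tao \cite{Tao} applied the last of these to rough kernels by differentiating only in the radial variables, as we do. The comparison with martingales follows \cite{JSW}, and the stopping argument in Lemma \ref{dec} is in the spirit of \cite{FJ}. The new points are the lifting of each atom separately, with the gain in (3), and the reduction in (4).

\subsection{Notation and structure of the paper}
We write $f*g(x)=\int f(xy^{-1})g(y)\,dy$ and $\zeta_\lambda(x)=\lambda^{-\Q}\zeta(\lambda^{-1}\circ x)$. An operator norm without a subscript is the norm on $L^2$. The letter $\tau$ denotes a small positive constant that may decrease from line to line. The exponents $1<p<\infty$ and $r>2$ are fixed.

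Section \ref{s:pre} collects the tools. Section \ref{s:core} contains the uniform estimate on which the positive results rest. Sections \ref{s:zero} and \ref{s:frac} treat $\alpha=0$ and $\alpha>0$, and Section \ref{s:sharp} proves optimality.

\section{Preliminaries and fundamental tools}\label{s:pre}

In the first three subsections, $\GG$ is a homogeneous group with a homogeneous norm $|\cdot|$, and $\pi(h)F(x)=F(xh)$.

\subsection{Transference}\label{ss:tr}
We recall the argument of \cite{CW}. Let $U$ be a sublinear operator built from finitely many averages $\int\pi(h)\,d\nu(h)$ with compactly supported measures $\nu$. Examples are maximal functions and variations over a finite set of parameters. Let $\varphi:\GG\to G$ be a homomorphism, and let $G$ act on $X$ as in Theorem \ref{main3}. Let $U^X$ be the corresponding operator on $X$.

Put $F_x(h)=f(x\cdot\varphi(h))\chi_{|h|\le CR}$. For large $R$ we have $UF_x(h)=U^Xf(x\cdot\varphi(h))$ when $|h|\le R$. Integrating the $p$-th power in $h$ and $x$ gives
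\begin{equation}\label{transfer}
\|U^X\|_{L^p(X)\to L^p(X)}\le C_\GG\|U\|_{L^p(\GG)\to L^p(\GG)}.
\end{equation}
Monotone convergence removes the restriction to finitely many parameters.

\subsection{Maximal functions along orbits}
Christ \cite{Ch1} proved that the operator
\begin{equation}\label{christ}
F\mapsto\sup_{R>0}\frac1R\int_0^R|F(x(t\circ y))|\,dt
\end{equation}
is bounded on $L^p(\GG)$ for $1<p\le\infty$. The bound is uniform in $y\in\GG$. Indeed, each orbit $t\circ y$ is a homomorphic image of one fixed orbit in the free nilpotent group with one generator for each dilation exponent of $\GG$, so \eqref{transfer} applies.

\subsection{Martingales}
By \cite{Ch2}, there are $B>1$ and nested partitions of $\GG$ into cubes, indexed by $l\in\mathbb Z$, with the following properties for the quasi-distance $|x^{-1}y|$. A cube of generation $l$ has diameter $\lesssim B^l$ and contains a ball of radius $\gtrsim B^l$. The proportion of the cube that lies within $\eta B^l$ of its complement is $\lesssim\eta^\tau$.

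Let $\E_l$ be the conditional expectations and $\D_l=\E_l-\E_{l+1}$. Then
\begin{align}
\|(\pi(h)-I)\E_l\|&\lesssim(|h|/B^l)^\tau,\label{m1}\\
\|(I-\E_l)F\|_2&\lesssim\sup_{|h|\le CB^l}\|(\pi(h)-I)F\|_2.\label{m2}
\end{align}
For \eqref{m1}, note that $\E_lF(xh)=\E_lF(x)$ unless both $x$ and $xh$ lie in boundary layers of width $C|h|$. For \eqref{m2}, apply the Cauchy--Schwarz inequality on each cube.

We shall use the following standard inequalities on $L^p$, $1<p<\infty$:
\begin{itemize}
\item Burkholder's equivalence $\|F\|_p\approx\|(\sum|\D_lF|^2)^{1/2}\|_p$;
\item Stein's inequality $\|(\sum|\E_lF_l|^2)^{1/2}\|_p\lesssim\|(\sum|F_l|^2)^{1/2}\|_p$, see \cite{St};
\item L\'epingle's inequality \cite{Le}: for $r>2$, the $r$-variation of a martingale is bounded in $L^p$ by its square function.
\end{itemize}

\subsection{Decomposition of the kernel}
We use the two stereographic charts
\[
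\theta_\pm(y)=\frac{(2y,\pm(1-|y|^2))}{1+|y|^2},\qquad y\in\R^{n-1}.
\]
We identify a compactly supported distribution on $\R^{n-1}$ with its push-forward to $\Sigma$ under the chart in use.

\begin{lemma}\label{dec}
Let $s\ge0$, let $N>s$ be a sufficiently large integer, and let $\|\Omega\|_{F^{-s}_{1,\infty}(\Sigma)}\le1$. Then $\Omega$ is the sum of two distributions, one in each chart, of the form
\begin{equation}\label{series}
b_0+\sum_Rw_R\sum_{j\ge0}b_{R,j},\qquad w_R\ge0,\quad\sum_Rw_R\lesssim1.
\end{equation}
Here $|b_0|\lesssim1$, the $R$ are dyadic cubes of side $\ell(R)\le1$, and all supports lie in a fixed ball. With $\delta=2^{-j}\ell(R)$, for each $M=0,1,\dots,N$ we can write
\begin{equation}\label{block}
b_{R,j}=\delta^M\sum_{|\beta|=M}\partial^\beta b^\beta,\qquad|b^\beta|\lesssim\delta^{-s}|R|^{-1}\chi_{CR}.
\end{equation}
The series converges unconditionally in the sense of distributions, and in $L^1$ if $\Omega\in H^1$. If $\langle\Omega,1\rangle=0$, we can arrange that $\int b_0=0$ in each chart.
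\end{lemma}

\begin{proof}
Take a smooth partition of unity $\chi_++\chi_-=1$ subordinate to the charts, and split $\Omega=\chi_+\Omega+\chi_-\Omega$. If $\langle\Omega,1\rangle=0$, use instead $\chi_\pm\Omega-\langle\Omega,\chi_\pm\rangle\chi_0$, where $\chi_0$ is smooth, has integral one and vanishes near both poles. In that case each part has mean zero.

Expand each part in tensor product Daubechies wavelets of class $C^N$, with vanishing moments of all orders less than $N$. Normalize the wavelets in $L^\infty$. The expansion is $b_0+\sum_{S,e}c_{S,e}\psi_{S,e}$, where $b_0$ collects the scaling functions and $S$ runs over dyadic cubes of side at most one. Put $c_S=\ell(S)^s\max_e|c_{S,e}|$. The wavelet characterization of Triebel--Lizorkin spaces \cite[Theorem 1.64]{Tr3} gives
\[
\|b_0\|_\infty+\|\Lambda\|_1\lesssim1,\qquad\Lambda=\sup_Sc_S\chi_S,
\]
together with the stated convergence.

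Let $\mathcal S_k=\{S:2^k<c_S\le2^{k+1}\}$. The maximal cubes of $\mathcal S_k$ are disjoint and lie in $\{\Lambda>2^k\}$. For such a cube $R$ put $w_R=2^{k+1}|R|$ and
\[
b_{R,j}=w_R^{-1}\sum_{\substack{S\in\mathcal S_k,\ S\subset R\\ \ell(S)=2^{-j}\ell(R)}}\ \sum_ec_{S,e}\psi_{S,e}.
\]
Then $\sum_Rw_R\le\sum_k2^{k+1}|\{\Lambda>2^k\}|\lesssim\|\Lambda\|_1$. Each mother wavelet is an $M$-th derivative, in one variable, of a bounded compactly supported function. Wavelets of the same scale have bounded overlap. This gives \eqref{block}. Since the wavelets have mean zero, the assertion about $\int b_0$ follows as well.
\end{proof}

\section{A uniform estimate on nilpotent groups}\label{s:core}

Fix positive integers $d,D,m$, a finite set $\mathcal A\subset(0,\infty)$ and a number $C_0\geq 1$. Let $\mathbf I=[-1,1]^d$. Let $\mathcal K$ be the compact set of real polynomials $\kappa$ of degree at most $D$ with $C_0^{-1}\le\kappa\le C_0$ on $\mathbf I$. For $b\in L^\infty(\mathbf I)$ put
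\[
\|b\|_*=\sup\Big\{\Big|\int_{\mathbf I}b\varphi\Big|:\|\varphi\|_{C^1(\mathbf I)}\le1\Big\}.
\]

\begin{proposition}\label{core}
Let $G$ and $X$ be as in Theorem \ref{main3}. Let $\kappa\in\mathcal K$, and let $Z_{a,\beta}$, for $a\in\mathcal A$ and $|\beta|\le D$, be arbitrary elements of the Lie algebra of $G$. Put
\begin{equation}\label{Gamma}
\Gamma(t,u)=\exp\Big(\frac1{\kappa(u)}\sum_{a,\beta}t^au^\beta Z_{a,\beta}\Big).
\end{equation}
If $b\in L^\infty(\mathbf I)$ has mean zero, then the $r$-variation of
\[
\int_\varepsilon^{\varepsilon'}\int_{\mathbf I}f(x\cdot\Gamma(t,u))\,b(u)\,du\,\frac{dt}t
\]
has $L^p(X)$ norm at most $C\|b\|_\infty^{1-\tau}\|b\|_*^\tau\|f\|_p$. The constants $C,\tau>0$ depend only on $d,D,m,\mathcal A,C_0,p,r$.
\end{proposition}

\subsection{Lifting}
Let $\GG$ be the free nilpotent group of step $m$ with generators $Y_{a,\beta}$, and let $\mathfrak g$ be its Lie algebra. The dilations $t\circ Y_{a,\beta}=t^aY_{a,\beta}$ make $\GG$ a homogeneous group. Define $\gamma(t,u)\in\GG$ by \eqref{Gamma} with $Y_{a,\beta}$ in place of $Z_{a,\beta}$. Then $\gamma(t,u)=t\circ\gamma(1,u)$.

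The homomorphism that sends $Y_{a,\beta}$ to $Z_{a,\beta}$ sends $\gamma$ to $\Gamma$. By \eqref{transfer} it suffices to prove the proposition for $X=G=\GG$ and $\Gamma=\gamma$. We normalize $\|b\|_\infty=1$ and write $\vartheta=\|b\|_*$.

Let $B$ be the constant of the martingale on $\GG$. For $k\in\mathbb Z$ and $1\le\mu\le B$ put
\[
A_{k,\mu}=\int_{B^k}^{\mu B^k}\int_{\mathbf I}b(u)\,\pi(\gamma(t,u))\,du\,\frac{dt}t .
\]

\subsection{$L^2$ decay estimates}
For $\mathbf t\in[1,B]^{2L}$ and $\mathbf u\in\mathbf I^{2L}$ let
\[
\Phi(\mathbf t,\mathbf u)=\xi_1\cdots\xi_L,\qquad\xi_i=\gamma(t_{2i-1},u_{2i-1})\,\gamma(t_{2i},u_{2i})^{-1}.
\]
Let $\Phi'$ be the derivative of $\Phi$ in $\mathbf t$ alone, in exponential coordinates. Put $J=\det(\Phi'\Phi'^{\,T})\ge0$.

\begin{lemma}\label{jac}
There is a power $L$ of $2$ such that
\[
|\{(\mathbf t,\mathbf u):J(\mathbf t,\mathbf u)\le\eta\}|\lesssim\eta^\tau,\qquad 0<\eta<1,
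\]
uniformly in $\kappa\in\mathcal K$.
\end{lemma}

\begin{proof}
First fix $\kappa$. Let $W(t,u)=(\partial_t\gamma)\gamma^{-1}\in\mathfrak g$. Modulo $[\mathfrak g,\mathfrak g]$, the coordinates of $W$ are the functions $at^{a-1}u^\beta/\kappa(u)$, which are linearly independent. Hence the vectors $W(t,u)$ span $\mathfrak g/[\mathfrak g,\mathfrak g]$.

The finite products of elements $\gamma(t,u)\gamma(t',u')^{-1}$, with $t,t'\in[1,B]$ and $u,u'\in\mathbf I$, form a subgroup $H$. By the preceding paragraph and the inverse function theorem, the image of $H$ in the vector group $\GG/[\GG,\GG]$ contains an open set. So this image is the whole vector group. A subgroup of a nilpotent group that maps onto its abelianization is the whole group. Thus $H=\GG$.

We have
\[
(\partial_{t_{2i-1}}\Phi)\Phi^{-1}=\Ad(\xi_1\cdots\xi_{i-1})W(t_{2i-1},u_{2i-1}).
\]
Choose $L$ and $(\mathbf t,\mathbf u)$ so that the span $V$ of these $L$ vectors has the largest possible dimension. Appending further factors to $\Phi$ cannot enlarge $V$. Therefore
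\[
\Ad(h)W(t,u)\in\Ad(\Phi)^{-1}V\qquad\text{for all }h\in H=\GG\text{ and all }t,u.
\]
The vectors on the left span an ideal that maps onto $\mathfrak g/[\mathfrak g,\mathfrak g]$. Since $\mathfrak g$ is nilpotent, this ideal is $\mathfrak g$. Hence $V=\mathfrak g$ and $J\not\equiv0$.

The property $J\not\equiv0$ is open in $\kappa$ and persists when $L$ increases. By compactness, one power $L$ of $2$ works for all $\kappa\in\mathcal K$. The function $J$ is real analytic in $(\mathbf t,\mathbf u)$, and its derivatives are continuous in $\kappa$. So near each triple $(\kappa,\mathbf t,\mathbf u)$, either $J$ or one of its higher directional derivatives in $(\mathbf t,\mathbf u)$ is bounded away from zero. Take a finite cover by such neighbourhoods. On each of them, apply Fubini's theorem and the one-dimensional sublevel set estimate: if $|\varphi^{(k)}|\ge1$ on an interval, then $|\{|\varphi|\le\eta\}|\le C_k\eta^{1/k}$ there (see \cite{CCW}).
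\end{proof}

\begin{lemma}\label{smooth}
Uniformly in $k$, $\mu$ and $h\in\GG$,
\begin{gather}
\|(\pi(h)-I)A_{k,\mu}\|+\|(\pi(h)-I)A_{k,\mu}^*\|\lesssim(|h|/B^k)^\tau,\label{s1}\\
\|A_{k,\mu}\|\lesssim\vartheta^\tau.\label{s2}
\end{gather}
\end{lemma}

\begin{proof}
By dilation we may take $k=0$ and $|h|\le1$. Write $A=A_{0,\mu}$. The adjoint $A^*$ has the same form as $A$, with $\bar b$ in place of $b$ and the generators $-Y_{a,\beta}$ in place of $Y_{a,\beta}$. So in \eqref{s1} it suffices to treat $A$.

Put $E=\pi(h)-I$. We have $\|EA\|^2\le2\|EAA^*\|$, and $\|ES\|^2\le2\|ES^2\|$ for self-adjoint $S$. It is therefore enough to show that $\|E(AA^*)^L\|\lesssim|h|^\tau$.

Take $f_1,f_2\in C_c^\infty(\GG)$ of unit $L^2$ norm, and put $F(x)=\langle\pi(x)f_1,f_2\rangle$. Then $F$ is smooth and $|F|\le1$. Since $|b|\le1$,
\begin{equation}\label{frozen}
|\langle E(AA^*)^Lf_1,f_2\rangle|\le\int_{\mathbf I^{2L}}\Big|\int\big[F(h\Phi)-F(\Phi)\big]\,\omega(\mathbf t)\,d\mathbf t\Big|\,d\mathbf u,
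\end{equation}
where $\omega(\mathbf t)=\prod_i\chi_{[1,\mu]}(t_i)/t_i$.

Let $0<\eta<1/2$. Mollify $\omega$ at scale $\eta$, keeping its support inside the open cube, and multiply by a smooth cutoff of $J/\eta$. We obtain a smooth function $\omega_\eta(\mathbf t,\mathbf u)$ supported in $\{J\ge\eta\}$, with
\[
|\omega_\eta|\lesssim1,\qquad|\nabla_{\mathbf t}\omega_\eta|\lesssim\eta^{-1},\qquad\|\omega-\omega_\eta\|_{L^1(d\mathbf t\,d\mathbf u)}\lesssim\eta^\tau.
\]
The last bound uses Lemma \ref{jac}.

Write $h=\exp Y$, so that the Euclidean norm of $Y$ satisfies $\|Y\|\lesssim|h|^\tau$. Let $\widetilde Y$ be the corresponding right-invariant vector field, and put $F_\lambda(x)=F(\exp(\lambda Y)x)$. Then
\[
F(h\Phi)-F(\Phi)=\int_0^1(\widetilde YF_\lambda)(\Phi)\,d\lambda=\int_0^1\mathbf v\cdot\nabla_{\mathbf t}(F_\lambda\circ\Phi)\,d\lambda,
\]
where $\mathbf v=\Phi'^{\,T}(\Phi'\Phi'^{\,T})^{-1}\widetilde Y(\Phi)$. On $\{J\ge\eta\}$ we have $|\mathbf v|\lesssim\|Y\|\eta^{-1}$ and $|\nabla_{\mathbf t}\mathbf v|\lesssim\|Y\|\eta^{-2}$. Replace $\omega$ by $\omega_\eta$ in \eqref{frozen} and integrate by parts in $\mathbf t$. This bounds \eqref{frozen} by $C(\eta^\tau+\|Y\|\eta^{-2})$. Optimizing in $\eta$ proves \eqref{s1}.

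For \eqref{s2}, let $\phi_\lambda$, $0<\lambda\le1$, be the $L^1$-normalized dilates of a function $\phi\in C_c^\infty(\GG)$ of integral one. Put $S_\lambda=\int\phi_\lambda(h)\pi(h)\,dh$. By \eqref{s1}, $\|(I-S_\lambda)A\|\lesssim\lambda^\tau$. On the other hand, $S_\lambda A=\int K(x)\pi(x)\,dx$ with
\[
K(x)=\int_1^\mu\int_{\mathbf I}b(u)\,\phi_\lambda(x\gamma(t,u)^{-1})\,du\,\frac{dt}t.
\]
This function is supported in a fixed ball, and $|K|\lesssim\lambda^{-C}\vartheta$. Hence $\|A\|\lesssim\lambda^\tau+\lambda^{-C}\vartheta$, and \eqref{s2} follows.
\end{proof}

\begin{lemma}\label{decay}
For all $i,j,k\in\mathbb Z$ and $1\le\mu\le B$,
\[
\|A_{k,\mu}\D_{k+i}\|\lesssim\vartheta^\tau B^{-\tau|i|},\qquad
\|\D_{k+j}A_{k,\mu}\D_{k+i}\|\lesssim\vartheta^\tau B^{-\tau(|i|+|j|)}.
\]
\end{lemma}

\begin{proof}
We claim that $\|A_{k,\mu}\D_{k+i}\|+\|\D_{k+i}A_{k,\mu}\|\lesssim B^{-\tau|i|}$. For $i\le0$ this follows from \eqref{m2}, \eqref{s1} and duality. Let $i>0$. Since $b$ has mean zero, we may replace $\pi(\gamma(t,u))$ by $\pi(\gamma(t,u))-I$ in the definition of $A_{k,\mu}$. As $|\gamma(t,u)|\lesssim B^k$, the claim then follows from \eqref{m1} and duality. The lemma is obtained by taking geometric means of the claim and \eqref{s2}.
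\end{proof}

\subsection{Proof of Proposition \ref{core}}
Let $A_k^+$ be the positive operator obtained from $A_{k,B}$ by replacing $b$ with $1$. By \eqref{christ} and Minkowski's inequality, $\sup_kA_k^+$ and $\sup_k(A_k^+)^*$ are bounded on every $L^p$, $p>1$. Hence
\begin{equation}\label{vv}
\Big\|\Big(\sum_k|A_k^+F_k|^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_k|F_k|^2\Big)^{1/2}\Big\|_p,\qquad1<p<\infty.
\end{equation}
Indeed, for $p\ge2$ we use $|A_k^+F|^2\lesssim A_k^+|F|^2$ and pair with a function in $L^{(p/2)'}$, as in \cite{DR}. The case $p<2$ follows by duality.

The $r$-variation is dominated by the sum of two terms (see \cite{JSW}). The long variation is the $r$-variation of the partial sums of $\sum_kA_{k,B}f$. The short variation is $(\sum_k[A_{k,\mu}f]_2^2)^{1/2}$, where $[\,\cdot\,]_2$ denotes the $2$-variation in $\mu\in[1,B]$.

\textbf{The long variation.} Write
\[
A_{k,B}f=\sum_{i,j}\D_{k+j}A_{k,B}\D_{k+i}f.
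\]
For fixed $i,j$ the terms form a martingale difference sequence in $k$. By L\'epingle's inequality, the long variation has $L^p$ norm at most $C\sum_{i,j}\|S_{i,j}f\|_p$, where
\[
S_{i,j}f=\Big(\sum_k|\D_{k+j}A_{k,B}\D_{k+i}f|^2\Big)^{1/2}.
\]
By Stein's inequality, \eqref{vv} and Burkholder's inequality, $S_{i,j}$ is bounded on every $L^p$, uniformly in $i,j$. By Lemma \ref{decay} and orthogonality, its $L^2$ norm is $\lesssim\vartheta^\tau B^{-\tau(|i|+|j|)}$. Interpolating and summing gives the bound $C\vartheta^\tau\|f\|_p$.

\textbf{The short variation.} It is at most $\sum_iS_if$, where
\[
S_if=\Big(\sum_k[A_{k,\mu}\D_{k+i}f]_2^2\Big)^{1/2}.
\]
The total variation of $\mu\mapsto A_{k,\mu}F$ is at most $A_k^+|F|$. So \eqref{vv} shows that $S_i$ is bounded on every $L^p$, uniformly in $i$.

To obtain decay on $L^2$, divide $[1,B]$ into $K$ equal intervals with endpoints $\mu_l$. Comparing an absolutely continuous function $\varphi$ with the step function that takes the values $\varphi(\mu_l)$, we get
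\[
[\varphi]_2\lesssim\sum_l|\varphi(\mu_l)|+\Big(\sum_l\Big(\int_{\mu_l}^{\mu_{l+1}}|\varphi'|\Big)^2\Big)^{1/2}
\lesssim\sum_l|\varphi(\mu_l)|+K^{-1/2}\|\varphi'\|_{L^2[1,B]}.
\]
Also $\|\partial_\mu A_{k,\mu}\|\lesssim1$. Lemma \ref{decay} therefore gives
\[
\|S_if\|_2\lesssim(K\vartheta^\tau B^{-\tau|i|}+K^{-1/2})\|f\|_2 .
\]
Optimizing in $K$, interpolating and summing in $i$, we again obtain $C\vartheta^\tau\|f\|_p$. This proves Proposition \ref{core}. \qed

\section{Singular integrals of order zero}\label{s:zero}

\subsection{Proof of Theorem \ref{main3} and of Theorem \ref{main2}(i) for $\alpha=0$}
Apply Lemma \ref{dec} with $s=0$, and let $\theta$ denote either chart. Fix a block $b_{R,j}$. Let $y_R$ be the centre of $R$, and substitute
\begin{equation}\label{rescale}
y=y_R+C'\ell(R)u,\qquad\tilde b(u)\,du=b_{R,j}(y)\,dy.
\end{equation}
Here $C'$ is chosen so that $\tilde b$ is supported in the interior of $[-1,1]^{n-1}$. By \eqref{block} with $M=0,1$,
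\begin{equation}\label{btilde}
\int\tilde b=0,\qquad\|\tilde b\|_\infty\lesssim\delta^{-s},\qquad\|\tilde b\|_*\lesssim2^{-j}\delta^{-s}.
\end{equation}
We have kept $s$ in this formula for later use.

Since $\mathcal P(0)=e$, we can write
\[
\log\mathcal P(t\circ\theta)=\sum_{0<|\beta|\le D}t^{\sum a_i\beta_i}\,\theta^\beta Z_\beta.
\]
Each $\theta(y)^\beta$ is a polynomial in $u$ of degree at most $2D$, divided by $\kappa(u)=(1+|y|^2)^D$. As $y$ stays in a fixed ball, $\kappa$ is bounded above and below independently of $R$. Thus $\mathcal P(t\circ\theta(y))$ has the form \eqref{Gamma}, with $\mathcal A$, the degree and $C_0$ all independent of $R$.

By Proposition \ref{core} and \eqref{btilde}, the variation operator associated with $b_{R,j}$ has $L^p$ norm $\lesssim2^{-\tau j}$. The same proposition gives the bound $C$ for $b_0$, which is bounded and has mean zero. These bounds have a finite sum over \eqref{series}.

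If $\Omega\in H^1$, the series converges in $L^1$, so each doubly truncated operator converges in $L^p(X)$. Fatou's lemma proves Theorem \ref{main3}.

For Theorem \ref{main2}(i) with $\alpha=0$, take $X=G=\HH$ and $\mathcal P(y)=y^{-1}$. Now $f$ is smooth and the series converges in the sense of distributions. So the truncated operators converge at every point, and Fatou's lemma applies again. \qed

\subsection{Two consequences}
For an integrable function or a compactly supported distribution $\nu$ on $\HH$, put
\[
\mathcal T_\nu^{\varepsilon,\varepsilon'}g(x)=\int_\varepsilon^{\varepsilon'}\big\langle\nu,\ y\mapsto g(x(t\circ y)^{-1})\big\rangle\frac{dt}t.
\]
Let $\N(\nu)$ be the norm on $L^p$ of the $r$-variation of this family, tested on smooth functions. The quantity $\N(\nu)$ is unchanged when $\nu$ is dilated with its mass preserved. As above, it is countably subadditive for series that converge in $L^1$, or in the sense of distributions with supports in a fixed compact set.

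\begin{coro}
{\rm(i)} If $k$ belongs to the Folland--Stein Hardy space $H^1(\HH)$, then $\N(k)\lesssim\|k\|_{H^1(\HH)}$.

{\rm(ii)} Let $\Omega\in H^1(\Sigma)$ have mean zero, and let $P$ be a real polynomial on $\HH\times\HH$. Then the $r$-variation of
\[
\int_{\varepsilon<\rho(y)<\varepsilon'}e^{iP(x,y)}\frac{\Omega(y)}{\rho(y)^\Q}f(xy^{-1})\,dy
\]
is bounded on $L^p(\HH)$. The bound depends on $P$ only through its degree.
\end{coro}

\begin{proof}
(i) By the atomic decomposition \cite{FS}, we may assume that $k$ has mean zero, is supported in a ball, and is bounded by the reciprocal of the measure of that ball. Then $k$ is the push-forward of a bounded function of mean zero on $[-1,1]^n$ under a map $u\mapsto x_0(\lambda\circ u)$. This map is a polynomial of bounded degree, so Proposition \ref{core} applies.

(ii) We may assume that $P(x,0)=0$. Let $G$ consist of the pairs $(z,\varphi)$, where $z\in\HH$ and $\varphi$ is a real polynomial on $\HH$ of suitably bounded homogeneous degree. Let $G$ act on $\HH\times\{|\omega|=1\}$ by
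\[
(x,\omega)\cdot(z,\varphi)=(xz,\omega e^{i\varphi(x)}).
\]
With the product determined by this action, $G$ is a simply connected nilpotent group. Apply Theorem \ref{main3} to $\mathcal P(y)=(y^{-1},P(\cdot,y))$ and the function $\omega f(x)$.
\end{proof}

Part (i) applies to every kernel $K$, homogeneous of degree $-\Q$, such that $k=\eta(\rho)K\in H^1(\HH)$ for some nonzero $0\le\eta\in C_c^\infty(0,\infty)$. Indeed, $\int_0^\infty k_t\,dt/t$ is a positive multiple of $K$.

\begin{remark}
In \cite{CFL} the unit sphere is the boundary of a cube. This makes no difference to the $H^1$ theorem. Projection along orbits is a bi-Lipschitz map between the two spheres, and it preserves the class of measures $\Omega\,d\sigma$ with $\Omega$ in atomic $H^1$. The two kinds of truncation differ by at most an average of the operators \eqref{christ} against $C|\Omega|\,d\sigma$.
\end{remark}

\section{Singular integrals of fractional order}\label{s:frac}

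We now prove Theorem \ref{main2}(i) for $0<\alpha<\Q$. Put $s=\alpha/a_n$ and normalize $\|\Omega\|_{F^{-s}_{1,\infty}}=1$.

\subsection{Reduction to order zero}
There is $\zeta\in C_c^\infty(\HH\setminus\{0\})$ such that
\begin{equation}\label{riesz}
R^\alpha=\int_0^\infty\lambda^\alpha\zeta_\lambda\,\frac{d\lambda}\lambda,\qquad\int_\HH\zeta=0.
\end{equation}
The first identity holds for $\zeta=\eta(\rho)R^\alpha$, where $\eta\in C_c^\infty(0,\infty)$ and $\int\eta(t)\,dt/t=1$. To obtain the second, take $\phi\in C_c^\infty(\HH\setminus\{0\})$ of integral one, and subtract from $\zeta$ a multiple of $\frac d{d\lambda}(\lambda^\alpha\phi_\lambda)|_{\lambda=1}$. This function has integral $\alpha\ne0$ and contributes nothing to the first identity.

Let $f=g*R^\alpha$ with $g\in C^\infty\cap L^1\cap L^p$. Then $f=\int_0^\infty\lambda^\alpha g*\zeta_\lambda\,d\lambda/\lambda$. Since $0<\alpha<\Q$, the integral converges locally uniformly with all derivatives. Replacing $\lambda$ by $t\lambda$ gives
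\[
t^{-\alpha}f(x(t\circ\theta)^{-1})=\int_0^\infty\lambda^\alpha\int_\HH g\Big(x\big(t\circ[(\lambda\circ z)\theta]\big)^{-1}\Big)\zeta(z)\,dz\,\frac{d\lambda}\lambda.
\]
Put $\zeta_\lambda*\Omega(x)=\langle\Omega,\theta\mapsto\zeta_\lambda(x\theta^{-1})\rangle$. We have shown that
\[
T^{\varepsilon,\varepsilon'}_{\Omega,\alpha}f=\int_0^\infty\lambda^\alpha\,\mathcal T^{\varepsilon,\varepsilon'}_{\zeta_\lambda*\Omega}\,g\,\frac{d\lambda}\lambda .
\]
By Minkowski's inequality it remains to prove
\begin{equation}\label{goal}
\int_0^\infty\lambda^\alpha\N(\zeta_\lambda*\Omega)\frac{d\lambda}\lambda\lesssim1.
\end{equation}

\subsection{The range $\lambda\ge1$}
The function $\zeta_\lambda*\Omega$ is a dilate of
\[
\nu(x)=\big\langle\Omega,\ \theta\mapsto\zeta(x(\lambda^{-1}\circ\theta)^{-1})\big\rangle.
\]
This function has mean zero and is supported in a fixed ball.

Take an integer $K>\alpha$ so large that $\Omega$ is a bounded functional on $C^K(\Sigma)$. Expand $y\mapsto\zeta(xy^{-1})$ in its Euclidean Taylor polynomial of degree $K-1$ at $0$, and put $y=\lambda^{-1}\circ\theta$. Since every $a_i\ge1$, the remainder has norm $O(\lambda^{-K})$ in $C^K(\Sigma)$. The monomials of homogeneous degree at most $\alpha$ are annihilated by $\Omega$. Each of the finitely many other monomials contributes $O(\lambda^{-\alpha-\tau})$.

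Thus $\|\nu\|_\infty\lesssim\lambda^{-\alpha-\tau}$. Proposition \ref{core}, applied with a linear parametrization of a fixed cube, gives $\N(\zeta_\lambda*\Omega)\lesssim\lambda^{-\alpha-\tau}$. This settles the range $\lambda\ge1$ in \eqref{goal}.

\subsection{The range $\lambda\le1$}
Decompose $\Omega$ by Lemma \ref{dec}, and fix a block $b=b_{R,j}$. With the substitution \eqref{rescale}, $\zeta_\lambda*b$ is the push-forward of $\zeta(z)\tilde b(u)\,dz\,du$ under
\[
(z,u)\mapsto(\lambda\circ z)\,\theta(y_R+C'\ell(R)u).
\]
The group law is polynomial. So the coordinates of this map are polynomials in $(z,u)$ of bounded degree, divided by a fixed power of $1+|y|^2$. The parameter $\lambda$ enters only through their coefficients.

After a fixed rescaling of $z$, Proposition \ref{core} applies in the variables $(z,u)$, with $\mathcal A=\{a_1,\dots,a_n\}$. Its constants are independent of $\lambda$ and $R$. By \eqref{btilde},
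\begin{equation}\label{e1}
\N(\zeta_\lambda*b)\lesssim2^{-\tau j}\delta^{-s}.
\end{equation}
The same argument works for any fixed $\zeta'\in C_c^\infty(\HH)$ of mean zero and any bounded $b'$ supported in $CR$. No cancellation of $b'$ is needed, because $\zeta'$ supplies the mean zero condition. It gives
\begin{equation}\label{e2}
\N(\zeta'_\lambda*b')\lesssim\|b'\|_\infty|R|.
\end{equation}
Likewise $\N(\zeta_\lambda*b_0)\lesssim1$, so the contribution of $b_0$ to the integral over $\lambda\le1$ is finite.

We need one more estimate for the blocks. Let $X_i$ be the left-invariant vector field that equals $\partial/\partial x_i$ at the origin. There are smooth functions $c_{li}$ such that
\[
\partial_{y_l}\big[\zeta_\lambda(x\theta(y)^{-1})\big]=\sum_ic_{li}(y)\,\lambda^{-a_i}(X_i\zeta)_\lambda(x\theta(y)^{-1}).
\]
Each $X_i\zeta$ again has mean zero. Use \eqref{block} with $M=N$ and integrate by parts $N$ times. This expresses $\zeta_\lambda*b$ as a sum of boundedly many terms
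\[
\delta^N\lambda^{-e}\,\zeta'_\lambda*b',\qquad0\le e\le Na_n,\qquad|b'|\lesssim\delta^{-s}|R|^{-1}\chi_{CR},
\]
where $\zeta'$ ranges over a fixed finite set of functions of mean zero. By \eqref{e2},
\begin{equation}\label{e3}
\N(\zeta_\lambda*b)\lesssim(\delta\lambda^{-a_n})^N\delta^{-s},\qquad\lambda\le1.
\end{equation}

Combine \eqref{e1} and \eqref{e3}, and substitute $\lambda^{a_n}=\delta x$. Since $\lambda^\alpha=(\delta x)^s$ and $0<s<N$,
\[
\int_0^1\lambda^\alpha\N(\zeta_\lambda*b_{R,j})\frac{d\lambda}\lambda
\lesssim\int_0^\infty x^s\min\{2^{-\tau j},x^{-N}\}\frac{dx}x\lesssim2^{-\tau j(1-s/N)}.
\]
Summing in $j$, and then in $R$ against the weights $w_R$, proves \eqref{goal}. This completes the proof of Theorem \ref{main2}(i). \qed

\section{Optimality of the exponents}\label{s:sharp}

We prove Theorem \ref{main2}(ii). Put $e=(n-1)(1/q-1)-s$, so that $e>\alpha/a_n$ by assumption. The idea is that a Euclidean oscillation at scale $\delta$ in the last coordinate can survive averaging over balls of $\HH$ of radius $c\delta^{1/a_n}$.

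\subsection{The kernels}
Let $\mathbf e_1=(1,0,\dots,0)$, and define $w(y)=y\,(-y_1\mathbf e_1)$, where the product is taken in $\HH$. Then $w_1=0$ and $w(t\circ y)=t\circ w(y)$. The map $y\mapsto(y_1,w_2(y),\dots,w_n(y))$ is a diffeomorphism, and $\{w=0\}$ is the first coordinate axis. Hence $u=(w_2,\dots,w_n)$ is a coordinate system on $\Sigma$ near $\mathbf e_1$.

Fix a large integer $N>e$. Choose $\psi\in C_c^\infty(\R^{n-1})$ whose moments of order less than $N$ vanish, and such that $\int\psi(u)e^{iu_n}du\ne0$. Here the coordinates of $u$ are labelled $u_2,\dots,u_n$. For small $\delta$ define $\Omega_\delta$ by
\[
\Omega_\delta\,d\sigma=\delta^{1-n}\psi(u/\delta)\,du.
\]
This is a multiple of a smooth atom, so $\|\Omega_\delta\|_{F^s_{q,v}}\lesssim\delta^e$; see \cite{FJ,Tr3}.

Let $\Omega_\delta'$ be obtained from $\Omega_\delta$ by subtracting its orthogonal projection in $L^2(\sigma)$ onto the span of the monomials of homogeneous degree at most $\alpha$. By the vanishing moments, this projection is $O(\delta^N)$ in every $C^k$ norm. Thus $\Omega'_\delta$ has cancellation of order $\alpha$, and
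\begin{equation}\label{knorm}
\|\Omega'_\delta\|_{F^s_{q,v}}\lesssim\delta^e.
\end{equation}

\subsection{The test functions}
Let $\chi\ge0$ be smooth and supported in a small neighbourhood of $\mathbf e_1$, with $\chi(\mathbf e_1)=1$. Put
\[
h_\delta(y)=\chi(y)\exp\big(iw_n(y)/\delta\big),\qquad K_\delta=\Omega_\delta\,\rho^{-\Q-\alpha}.
\]
By polar coordinates and homogeneity,
\begin{equation}\label{lim}
\lim_{\delta\to0}\int K_\delta h_\delta=\int_0^\infty\chi(t\mathbf e_1)\int\psi(u)\exp(it^{a_n}u_n)\,du\,\frac{dt}{t^{1+\alpha}}.
\end{equation}
This limit is nonzero if the support of $\chi$ is small enough.

Next, $w(zy)=z\,w(y)\,(-z_1\mathbf e_1)$. So $w_n(zy)-w_n(y)$ is a polynomial in $(z,w(y))$ of homogeneous degree $a_n$ that vanishes when $z=0$. Let $y\in\operatorname{supp}K_\delta$ lie in a fixed annulus. Then every coordinate of $w(y)$ is $O(\delta)$. Separating the monomials that involve $w(y)$ from those that do not, we find
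\[
|w_n(zy)-w_n(y)|\lesssim\rho(z)^{a_n}+\rho(z)\delta,\qquad\rho(z)\le1.
\]
Put $\lambda=c\,\delta^{1/a_n}$ with $0<c<1$. For such $y$ and for $\rho(z)\le\lambda$, it follows that
\begin{equation}\label{lip}
|h_\delta(zy)-h_\delta(y)|\lesssim c.
\end{equation}

Take $0\le\varphi\in C_c^\infty(\{\rho<1\})$ of integral one, and let $f_\delta=\varphi_\lambda$. For small $\delta$ the supports of $f_\delta$ and $h_\delta$ are disjoint, and
\[
\int(T_{\Omega'_\delta,\alpha}f_\delta)\,h_\delta=\iint f_\delta(z)K_\delta(y)h_\delta(zy)\,dy\,dz+O(\delta^N).
\]
Only $y$ in a fixed annulus contribute, and $K_\delta$ has bounded $L^1$ norm there. Fix $c$ small. Then \eqref{lim} and \eqref{lip} give
\begin{equation}\label{lower}
\Big|\int(T_{\Omega'_\delta,\alpha}f_\delta)\,h_\delta\Big|\gtrsim1.
\end{equation}

\subsection{Conclusion}
We have $\|h_\delta\|_{p'}\lesssim1$. Since $\HH$ is stratified or $\alpha=0$, the norm $\|\varphi\|_{L^p_\alpha}$ is finite. By scaling,
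\[
\|f_\delta\|_{L^p_\alpha}\lesssim\delta^{-(\alpha+\Q/p')/a_n}.
\]
Let $p$ be so close to $1$ that $(\alpha+\Q/p')/a_n<e$. Let $\mathcal X$ be the closed subspace of $F^s_{q,v}(\Sigma)$ defined by cancellation of order $\alpha$. Consider the continuous linear functionals
\[
\Omega\mapsto\delta^{(\alpha+\Q/p')/a_n}\int(T_{\Omega,\alpha}f_\delta)\,h_\delta
\]
on $\mathcal X$. By \eqref{knorm} and \eqref{lower}, their norms tend to infinity as $\delta\to0$. The Banach--Steinhaus theorem, which holds in quasi-Banach spaces, yields $\Omega\in\mathcal X$ at which they are unbounded. For this $\Omega$ the operator $T_{\Omega,\alpha}$ is not bounded from $L^p_\alpha$ to $L^p$.

This proves Theorem \ref{main2}(ii). Taking $s=0$ and $v=2$ in both parts of Theorem \ref{main2} gives Theorem \ref{main1}. \qed

\end{document}
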